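\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{fact}[teor]{Fact}
\newtheorem{defi}[teor]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}

\title{A direct proof of the density theorem\\ for non-standard irreducible cyclic codes}
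\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Hollmann, Li and Xiang proved that, in each fixed characteristic, the lengths of non-standard non-degenerate irreducible cyclic codes have density zero. They deduced this from their classification of all such codes. We give a short proof that does not use that classification. Two divisibility conditions on the length force the code to be standard, and the lengths violating them are easily counted. Besides textbook algebra and Chebotarev's theorem, we need only the Feit--Jones list of primitive permutation groups containing a full cycle.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $n$ be coprime to $p$. For a linear code $C\subseteq\F_q^n$ with positions indexed by $\bbZ_n$, write $\PAut(C)$ for the group of permutations of $\bbZ_n$ that map $C$ to itself. The code is \emph{cyclic} if $\PAut(C)$ contains $\sigma:i\mapsto i+1$; the group then also contains $\psi:i\mapsto qi$. A cyclic code is \emph{non-degenerate irreducible} if its check polynomial is the minimal polynomial of a primitive $n$th root of unity. We call such a code, and the pair $(n,q)$, \emph{standard} when $\PAut(C)=\langle\sigma,\psi\rangle$.

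The Berger--Charpin conjecture~\cite{BergerCharpin}, \cite[Section 3.5]{Charpin} predicts that cyclic codes seldom have further automorphisms. Let $\cN_q$ denote the set of lengths $n$ coprime to $p$ such that $(n,q)$ is not standard. Feng, Hollmann, Li and Xiang~\cite{Density} established the following form of the conjecture.

\begin{teor}\label{thm:main}
Let $p$ be a prime. Then $\bigcup_{r\ge1}\cN_{p^r}=\cN_p$, and
\[
 \#\{n\le X:n\in\cN_p\}=o(X)\qquad(X\to\infty).
\]
Hence the lengths at which all non-degenerate irreducible cyclic codes in characteristic $p$ are standard have relative density one among the integers coprime to $p$.
\end{teor}

Their proof starts from the classification in~\cite{FHLX}, which produces all non-standard pairs from five families by four constructions. That classification goes through the Aschbacher classes of subgroups of classical groups and uses the work of Li and Praeger~\cite{LiPraeger} on groups with a transitive cyclic subgroup. In~\cite{Density}, sequences of constructions are then brought into a normal form, and the resulting lengths are counted family by family.

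We show that there is no need to know the non-standard pairs. Let $\cS$ consist of the prime powers $r^a$ with $a\ge2$, together with the numbers
\[
 1+Q+\cdots+Q^j,\qquad\text{$Q$ a prime power, $j\ge1$, $Q^j$ not a prime.}
\]

\begin{defi}\label{def:adm}
Let $y\ge\max(23,p+1)$ be an integer, and put $k=(y!)!$. A length $n$ coprime to $p$ is \emph{$y$-admissible} if
\begin{enumerate}
\item[\rm(A1)] every divisor of $n$ that lies in $\cS$ is at most $y$, and
\item[\rm(A2)] $n$ has two distinct prime divisors $\ell$ with $k\mid\ord_\ell(p)$.
\end{enumerate}
\end{defi}

\begin{teor}\label{thm:criterion}
If $n$ is $y$-admissible, then $(n,p)$ is standard.
\end{teor}

The reciprocals of the members of $\cS$ have a finite sum, so (A1) rarely fails when $y$ is large. For fixed $y$, condition (A2) holds for almost all $n$. Theorem~\ref{thm:criterion} therefore gives density zero. To prove it, we show that the Fitting subgroup of $\PAut(C)$ consists of shifts. If it does not contain every shift, then a minimal block above it carries a primitive group with a full cycle. Admissibility leaves only $\Alt(d)$, $\Sym(d)$ and $\PGL_2(d-1)$ for this group, and a dimension count excludes these. The classification of finite simple groups is still involved, but only through Theorem~\ref{thm:FJ}, which is applied once.

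Section~\ref{sec:prelim} contains the background and the reduction to the prime field. Section~\ref{sec:fitting} locates the Fitting subgroup, and Section~\ref{sec:density} counts the admissible lengths. Both theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:conclusions} compares the argument with the original one.

The two counting devices used here, sieving by primes $\ell$ for which $\ord_\ell(p)$ has a prescribed divisor and discarding a summable tail, come from~\cite{Density}. They also occur in the work of Wu and Xiang~\cite{WuXiang} on the permutations that preserve all cyclic codes of a given length. Zhang~\cite{Zhang}, whose paper we have seen only in part, has a related density result for a randomly chosen cyclic code. Our use of Clifford's theorem and the Fitting subgroup follows the usual treatment of primitive linear groups. The final eigenvalue count is the classical way of bounding the degree of a projective representation; compare~\cite{LandazuriSeitz}.

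\section{Preliminaries}\label{sec:prelim}

We write $\ord_n(q)$ for the multiplicative order of $q$ modulo $n$. Let $U$ be the group of $n$th roots of unity in $\overline{\F}_p$, and let $U^j=\{u^j:u\in U\}$. For a subgroup $D\le U$, the field $\F_q(D)$ is the $\F_q$-span of $D$.

We use Hollmann's description of the automorphism group~\cite{Hollmann}. A non-degenerate irreducible cyclic code has the trace representation
\[
 C=\{(\Tr(b\xi^i))_{i\in\bbZ_n}:b\in\F_q(U)\},
\]
where $\xi$ generates $U$ and $\Tr$ is the trace to $\F_q$. Its dual thus consists of the linear relations $\sum_i a_i\xi^i=0$. Identify position $i$ with $\xi^i$. A permutation of $U$ preserves $C$ exactly when it preserves these relations, that is, when it extends to an $\F_q$-linear map of $\F_q(U)$. So $\PAut(C)$ is the group $\cL(n,q)$ of $\F_q$-linear maps $T$ of $\F_q(U)$ with $T(U)=U$. Here $\sigma$ is multiplication by $\xi$, and $\psi$ is $x\mapsto x^q$. We regard $U$, acting by multiplication, as the regular subgroup $\langle\sigma\rangle$ of $\cL(n,q)$.

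\begin{prop}\label{prop:normal}
The pair $(n,q)$ is standard if and only if $U$ is normal in $\cL(n,q)$.
\end{prop}
\begin{proof}
Clearly $U$ is normal in $\langle\sigma,\psi\rangle$. Conversely, suppose that $U$ is normal in $\cL(n,q)$, and let $T\in\cL(n,q)$ fix $1$. For $u\in U$, the map $TuT^{-1}$ is a multiplication that sends $1$ to $T(u)$. Hence $T(ux)=T(u)T(x)$ for all $x$. By linearity $T$ is a field automorphism over $\F_q$, so it is a power of $\psi$. As $U$ is transitive, $\cL(n,q)=\langle\sigma,\psi\rangle$.
\end{proof}

\begin{cor}\label{cor:prime}
For every power $q$ of $p$, we have $\cN_q\subseteq\cN_p$.
\end{cor}
\begin{proof}
Restriction to $\F_p(U)$ gives $U\le\cL(n,q)\le\cL(n,p)$, as permutation groups on $U$. If $U$ is normal in $\cL(n,p)$, it is therefore normal in $\cL(n,q)$.
\end{proof}

If $B\subseteq U$ is a block containing $1$ for a permutation group that contains $U$, then $bB=B$ for every $b\in B$. So $B$ is a subgroup of $U$, and its images are its cosets. In particular, if $N\le\cL(n,p)$ is normalized by $U$, then the orbit $N(1)$ is a subgroup of $U$, since it is a block of $NU$.

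The following theorem is due to Feit~\cite{Feit} and Jones~\cite{Jones02}; see also~\cite[Theorem 1.2(1)]{Jones14}.

\begin{teor}[Feit--Jones]\label{thm:FJ}
A primitive permutation group $H$ of degree $d\ge2$ that contains a $d$-cycle satisfies one of the following:
\begin{enumerate}
\item[\rm(i)] $d$ is prime and $H\le\AGL_1(d)$;
\item[\rm(ii)] $H=\Alt(d)$ or $H=\Sym(d)$;
\item[\rm(iii)] $\PGL_{j+1}(Q)\le H\le\PGaL_{j+1}(Q)$ and $d=1+Q+\cdots+Q^j$, with $Q$ a prime power and $j\ge1$;
\item[\rm(iv)] $d=11$ or $d=23$.
\end{enumerate}
\end{teor}

Call a group of degree $d>23$ \emph{large} if it is $\Alt(d)$, $\Sym(d)$, or $\PGL_2(Q)$ acting on the projective line with $Q=d-1$ prime. We recall two familiar properties of these groups.

\begin{fact}\label{fact:large}
Let $H$ be a large group of degree $d$. Then every automorphism of $H$ is conjugation by an element of $\Sym(d)$, and every normal subgroup of $H$ that contains a $d$-cycle is large.
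\end{fact}

Indeed, $\Alt(d)$ and $\Sym(d)$ have automorphism group $\Sym(d)$ for $d>6$, and $\PGL_2(Q)$ has only inner automorphisms for prime $Q$. The only nontrivial proper normal subgroups that occur are $\Alt(d)$ in $\Sym(d)$ and $\PSL_2(Q)$ in $\PGL_2(Q)$. The simple group $\PSL_2(Q)$ contains no odd permutation, and so no $(Q+1)$-cycle.

\section{The Fitting subgroup consists of shifts}\label{sec:fitting}

In this section $n$ is $y$-admissible, $F=\F_p(U)$ and $G=\cL(n,p)$. We first show that subgroups of small index in $U$ generate large subfields of $F$.

\begin{lem}\label{lem:fields}
\textup{(i)} We have $\F_p(U^k)=F$, and hence $C_G(U^k)=U$.\\
\textup{(ii)} Every proper subgroup $D$ of $U$ satisfies $[F:\F_p(D)]\le|U:D|/2$.
\end{lem}
\begin{proof}
(i) A prime $\ell$ as in (A2) exceeds $k$. So $U^k$ has an element of order $\ell$, and $\F_p(U^k)\supseteq\F_{p^k}$. Let $V$ be the Sylow $r$-subgroup of $U$, for a prime $r$. If $r\nmid k$, then $V\le U^k$. If $r\mid k$, then (A1) gives $|V|\le\max(r,y)\le y!$, so $\varphi(|V|)$ divides $k$ and $V\subseteq\F_{p^k}$. This proves that $\F_p(U^k)=F$. An element $T\in G$ that commutes with $U^k$ is therefore $F$-linear, so it is multiplication by $T(1)\in U$.

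(ii) Choose a prime $r\mid n$ with $D\le U^r$. Representatives of $U^r/D$ span $\F_p(U^r)$ over $\F_p(D)$, so it suffices to show that $[F:\F_p(U^r)]\le r/2$. If $r\le y$, then $r\mid k$ and this degree is $1$ by (i). If $r>y$, then $r$ is odd, and $r^2\nmid n$ by (A1). The degree then equals $\ord_r(q)$, where $q=|\F_p(U^r)|$. One of the two primes in (A2) divides $n/r$, and $k$ is even, so $q$ is a square. Hence $\ord_r(q)\le(r-1)/2$.
\end{proof}

\begin{lem}\label{lem:faithful}
A subgroup $N\le G$ that is normalized by $U$ acts faithfully on the orbit $N(1)$.
\end{lem}
\begin{proof}
The $\F_p$-space $F$ is irreducible under $U$, and so under $NU$. By Clifford's theorem it is the direct sum of its homogeneous $N$-components, say $s$ of them, and $U$ permutes these transitively. The subgroup $D$ of index $s$ in $U$ fixes each component. Each is thus a vector space over $\F_p(D)$, so $[F:\F_p(D)]\ge s$. Lemma~\ref{lem:fields}(ii) forces $s=1$.

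Hence $F$ is a direct sum of copies of one irreducible $N$-module, on which $N$ must act faithfully. The span of $N(1)$ is a nonzero submodule and so contains such a copy.
\end{proof}

Recall that the \emph{Fitting subgroup} of a finite group is the product of its normal subgroups of prime-power order. It contains every abelian subnormal subgroup.

\begin{prop}\label{prop:fitting}
The Fitting subgroup of $G$ is contained in $U$.
\end{prop}
\begin{proof}
Let $R$ be a normal $r$-subgroup of $G$, for a prime $r$, and let $V$ be the Sylow $r$-subgroup of $U$. Then $P=RV$ is an $r$-group normalized by $U$. The orbit $P(1)$ is an $r$-subgroup of $U$ containing $V$, so it equals $V$. By Lemma~\ref{lem:faithful}, $P$ embeds in $\Sym(V)$.

If $|V|\le r$, this gives $P=V$. Otherwise $|V|\le y$ by (A1), so $|P|\le y!$. Conjugation by an element of $U$ then permutes $P$ with order dividing $k$, whence $P\le C_G(U^k)=U$.
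\end{proof}

\section{Multiplicative orders and the density of admissible lengths}\label{sec:density}

The next lemma is a weak form of a theorem of Wiertelak~\cite{Wiertelak,Moree}. It follows from the usual argument with Kummer extensions, which we include.

\begin{lem}\label{lem:primes}
For every $k\ge2$, the set $\cP$ of primes $\ell\ne p$ with $k\mid\ord_\ell(p)$ satisfies $\sum_{\ell\in\cP}1/\ell=\infty$.
\end{lem}
\begin{proof}
Let $E=\bbQ(e^{2\pi i/k^2})$. The field $E(p^{1/k^2})$ is Galois over $\bbQ$ and cyclic over $E$; let $\tau$ generate its group over $E$. By Chebotarev's theorem, the primes $\ell\nmid pk$ that have $\tau$ as a Frobenius element have positive Dirichlet density. It suffices to show that they lie in $\cP$.

Such a prime satisfies $k^2\mid\ell-1$, because $\tau$ fixes $E$. Let $s$ be a prime divisor of $k$. The irreducible polynomial $x^{s^2}-p$ has both real and non-real roots, so no root generates a normal extension of $\bbQ$. Hence no root lies in the abelian field $E$, and $\tau$ moves every root. Thus $p$ is not an $s^2$th power modulo $\ell$, which gives $s^2\nmid(\ell-1)/\ord_\ell(p)$. If $s^a\mid k$ with $a\ge1$, it follows that $s^{2a-1}\mid\ord_\ell(p)$. Therefore $k\mid\ord_\ell(p)$.
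\end{proof}

\begin{prop}\label{prop:density}
The upper density of the set of lengths coprime to $p$ that are not $y$-admissible tends to $0$ as $y\to\infty$.
\end{prop}
\begin{proof}
Fix $y$. By taking alternate members, split $\cP$ into two sets $\cP_1,\cP_2$, each with a divergent sum of reciprocals. A length violating (A2) has no prime divisor in one of them. The integers with no prime divisor in $\cP_i$ have upper density at most $\prod_{\ell\in\cP_i,\,\ell\le z}(1-1/\ell)$ for every $z$, and so have density zero.

The lengths violating (A1) have upper density at most $\sum_{d\in\cS,\,d>y}1/d$. This is the tail of a convergent series: a prime power $r^a$ has at most $a$ representations as $Q^j$, so
\[
 \sum_{d\in\cS}\frac1d
 \le\sum_{r\text{ prime}}\ \sum_{a\ge2}\frac{a+1}{r^a}
 \le\sum_{r\text{ prime}}\frac1{r^2}\ \sum_{a\ge2}\frac{a+1}{2^{a-2}}<\infty.
 \qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

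\subsection{Proof of Theorem~\ref{thm:criterion}}

Keep the notation of Section~\ref{sec:fitting}, and let $A\le U$ be the Fitting subgroup of $G$. If $A=U$, then $(n,p)$ is standard by Proposition~\ref{prop:normal}. We assume that $A\ne U$ and derive a contradiction.

\medskip\noindent
\emph{Step 1: a primitive group.}
Since $A$ is normal in $G$, its orbit $A(1)=A$ is a block. Let $B\le U$ be minimal among the blocks properly containing $A$, where $B=U$ is allowed, and put $d=|B:A|$. By minimality, the setwise stabilizer of $B$ induces a primitive group $H$ on the $d$ cosets of $A$ in $B$. Its subgroup $B/A$ is generated by a $d$-cycle.

Let $L$ consist of the elements of $C_G(A)$ that fix every coset of $B$ in $U$. Then $L$ is normal in $G$, and $L\cap U=B=L(1)$. By Lemma~\ref{lem:faithful}, $L$ is faithful on $B$. An element of $L$ that fixes a coset of $A$ acts on that coset as multiplication by an element of $A$, since it commutes with $A$. The kernel of $L\to H$ is therefore abelian. Being subnormal in $G$, it lies in $A$, and so it equals $A$. Thus
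\[
 B/A\le L/A\trianglelefteq H.
\]
Since $B$ is abelian and is not contained in $A$, it is not subnormal in $G$. Hence
\begin{equation}\label{eq:notnormal}
 B\text{ is not normal in }L.
\end{equation}

\medskip\noindent
\emph{Step 2: $d>y$, and $L/A$ is large.}
Suppose that $d\le y$. Then $|LU:U|=|L:B|\le y!$, so the kernel $Y$ of the action of $LU$ on the cosets of $U$ satisfies $U^k\le Y\le U$. By Lemma~\ref{lem:fields}(i), $C_G(Y)=U$. As $L$ normalizes $Y$, it normalizes $U$, and so also $L\cap U=B$. This contradicts~\eqref{eq:notnormal}.

Thus $d>y$, and $d\notin\cS$ by (A1). Apply Theorem~\ref{thm:FJ} to $H$. In case (i), $B/A$ would be normal in $H$, contrary to~\eqref{eq:notnormal}. Case (iv) is excluded by $y\ge23$. In case (iii), the condition $d\notin\cS$ forces $j=1$ and $Q$ prime. Hence $H$ is large, and so is $L/A$ by Fact~\ref{fact:large}.

\medskip\noindent
\emph{Step 3: a representation of dimension at most $d/2$.}
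Conjugation by a generator $\xi$ of $U$ induces an automorphism of $L/A$ that fixes $B/A$ elementwise. By Fact~\ref{fact:large}, this automorphism is conjugation by an element of $\Sym(d)$. That element lies in $B/A$, since a $d$-cycle commutes only with its own powers. We can therefore write $\xi=be$, where $b\in B$ and $e\in U$ acts trivially on $L/A$ by conjugation.

Since $A$ is central in $L$, the map $g\mapsto ege^{-1}g^{-1}$ is a homomorphism $L\to A$. Its kernel $N$ is normal in $L$ and contains $B$, so $N/A$ is large by Fact~\ref{fact:large}. Put
\[
 D=\langle A,e\rangle,\qquad K=\F_p(D),\qquad m=[F:K].
\]
The group $N$ commutes with $D$, so it acts $K$-linearly on $F$, with $A$ acting by scalars. As $U=BD$, the set $B$ spans $F$ over $K$, and $|U:D|\le d$. Lemma~\ref{lem:fields}(ii) now gives
\begin{equation}\label{eq:dim}
 m\le d/2.
\end{equation}
(If $D=U$, then $m=1$ and \eqref{eq:dim} is trivial.)

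\medskip\noindent
\emph{Step 4: this dimension is too small.}
Suppose first that $N/A\ge\Alt(d)$. Choose a $K$-basis $b_1,\dots,b_m$ of $F$ inside $B$. The elements of $N$ that fix each coset $b_iA$ are diagonal in this basis, so they commute. But the group they induce contains $\Alt(d-m)$, which is non-abelian because $d-m\ge d/2\ge12$. This is a contradiction.

There remains the case $N/A=\PGL_2(Q)$, where $Q=d-1$ is prime and $Q\ge y>p$. Let $t$ be a primitive root modulo $Q$, and let $g,h\in N$ map to $z\mapsto z+1$ and $z\mapsto tz$. View $g$ and $h$ as $m\times m$ matrices over $\overline K$. Then $g^Q$ is scalar, and $hgh^{-1}$ is a scalar multiple of $g^t$. The matrix $g$ itself is not scalar, since it does not commute with $h$.

Rescale $g$ so that $g^Q=1$. Then $hgh^{-1}=cg^t$ with $c^Q=1$. Multiplying $g$ by the $Q$th root of unity $\omega$ with $\omega^{t-1}=c$, we may assume that $hgh^{-1}=g^t$. Since $g$ has order $Q\ne p$, some primitive $Q$th root of unity is an eigenvalue of $g$. The set of eigenvalues is closed under $\lambda\mapsto\lambda^t$, so all $Q-1$ of these roots occur. Hence $m\ge d-2>d/2$, contradicting~\eqref{eq:dim}.
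\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

The equality $\bigcup_{r\ge1}\cN_{p^r}=\cN_p$ follows from Corollary~\ref{cor:prime}. By Theorem~\ref{thm:criterion}, no member of $\cN_p$ is $y$-admissible for any $y$. Letting $y\to\infty$ in Proposition~\ref{prop:density} shows that $\cN_p$ has density zero. The integers coprime to $p$ have density $1-1/p>0$, so the statement on relative density follows as well.
\hfill$\square$

\section{Conclusions}\label{sec:conclusions}

The density theorem of~\cite{Density} follows from one sufficient condition for standardness. The five families, the four constructions and their normal form are not needed, and neither is Aschbacher's theorem. The saving comes from discarding a small set of lengths before studying the group. Primitive groups of bounded degree are then excluded all at once, without being identified. The degrees of the projective groups other than $\PGL_2(Q)$ with $Q$ prime have a finite sum of reciprocals, so their representations never have to be examined. The argument does not list the non-standard pairs; for that, one still needs~\cite{FHLX}.

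\begin{thebibliography}{99}
\small

\bibitem{BergerCharpin}
T.~P. Berger and P.~Charpin, The permutation group of affine-invariant extended cyclic codes, \emph{IEEE Trans. Inform. Theory} 42 (1996), 2194--2209.

\bibitem{Charpin}
P.~Charpin, Open problems on cyclic codes, in \emph{Handbook of Coding Theory}, Vol.~I, Elsevier, 1998, 963--1063.

\bibitem{Feit}
W.~Feit, Some consequences of the classification of finite simple groups, in \emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. 37, Amer. Math. Soc., 1980, 175--181.

\bibitem{FHLX}
T.~Feng, H.~D.~L. Hollmann, W.~Li and Q.~Xiang, The permutation automorphism groups of irreducible cyclic codes, arXiv:2603.01904 (2026).

\bibitem{Density}
T.~Feng, H.~D.~L. Hollmann, W.~Li and Q.~Xiang, A density theorem for non-standard irreducible cyclic codes, arXiv:2611.00925 (2026).

\bibitem{Hollmann}
H.~D.~L. Hollmann, Non-standard linear recurring sequence subgroups and automorphisms of irreducible cyclic codes, arXiv:2202.07917 (2022).

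\bibitem{Jones02}
G.~A. Jones, Cyclic regular subgroups of primitive permutation groups, \emph{J. Group Theory} 5 (2002), 403--407.

\bibitem{Jones14}
G.~A. Jones, Primitive permutation groups containing a cycle, \emph{Bull. Aust. Math. Soc.} 89 (2014), 159--165; arXiv:1209.5169.

\bibitem{LandazuriSeitz}
V.~Landazuri and G.~M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

\bibitem{LiPraeger}
C.~H. Li and C.~E. Praeger, On finite permutation groups with a transitive cyclic subgroup, \emph{J. Algebra} 349 (2012), 117--127.

\bibitem{Moree}
P.~Moree, On primes $p$ for which $d$ divides $\ord_p(g)$, \emph{Funct. Approx. Comment. Math.} 33 (2005), 85--95.

\bibitem{Wiertelak}
K.~Wiertelak, On the density of some sets of primes, IV, \emph{Acta Arith.} 43 (1984), 177--190.

\bibitem{WuXiang}
Y.~Wu and Z.~Xiang, Permutation automorphism groups of cyclic codes I: cyclotomic association schemes, arXiv:2609.33050 (2026).

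\bibitem{Zhang}
G.~Zhang, Typical permutation automorphism groups of simple-root cyclic codes, arXiv:2611.35449 (2026).

\end{thebibliography}
\end{document}
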